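\documentclass[letterpaper,12pt]{article}
\usepackage{fullpage,sectsty,amsmath,amssymb}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ep}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\sectionfont{\large}

\begin{center}
\Large\bfseries
Comparison of Black Hole Production Models\\ Beyond the Optimal Slice
\end{center}

\begin{quotation}\noindent
\textbf{Abstract\ }
We show that the ``optimal slice'' model used in black hole generators
underestimates the trapped energy in every dimension $D\ge5$.
For head-on and nearly head-on collisions we raise its mass bound by the
factor $1+\frac{D-3}{70(D-2)}$, using a convergent solution of the
Einstein equations in the interaction region.
\end{quotation}

\section{Introduction and General Comparison}

A generator for extra-dimensional black holes must decide how much of the
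parton energy $\sqrt{\hat s}$ ends up in the hole.
Gingrich~\cite{Gingrich} compared CHARYBDIS, which keeps all of it, with
CATFISH, which offers the trapped-surface bounds of Yoshino and
Nambu~\cite{YN} and of Yoshino and Rychkov~\cite{YR}.
He ranked this among the most important differences between the programs,
and recommended the second bound.
The later generators BlackMax and CHARYBDIS2~\cite{later}, still used in LHC
searches~\cite{CMS}, rely on the same bound or on adjustable loss fractions.

Both models collide two Aichelburg--Sexl shocks and look for a horizon in the
flat part of the spacetime.
The slice of Ref.~\cite{YR} is called optimal because it is the latest one
that avoids the curved interaction region.
At impact parameter $b=0$ both give the mass of Penrose's pair of flat discs,
found in $D$ dimensions by Eardley and Giddings~\cite{EG},
\[
M_0=\frac{\sqrt{\hat s}}{2}
\left[\frac{(D-2)\,\omega_{D-2}}{2\,\omega_{D-3}}\right]^{1/(D-2)} ,
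\]
where $\omega_n$ is the area of the unit $n$-sphere.
Their computed masses fall as $b$ grows.
I know of no explicit bound above $M_0$ in any dimension $D\ge5$.

The interaction region has been studied in other ways.
The perturbative method of D'Eath and Payne~\cite{DP} estimates a radiated
fraction $1/2-1/D$ at first order~\cite{CHS}, and simulations at finite boost
suggest a smaller one~\cite{SCW}.
Neither gives a bound.
Local existence theorems~\cite{Rendall,LR} do not supply the numerical
constants needed for one.

This paper makes the usual assumptions of the trapped-surface
method~\cite{EG,YR}.
Each point particle is regarded as a very narrow beam.
Cosmic censorship holds, so that the horizon and area arguments of
Ref.~\cite[Sec.~9.2]{HE} apply.
The final black hole has at least its irreducible mass.

\medskip\noindent
\textbf{Theorem.}
\textit{For every $D\ge5$ there is a $b_D>0$ such that a collision with
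$b<b_D$ leaves a black hole of mass}
\begin{equation}\label{main}
M\ \ge\ \left(1+\frac{D-3}{70\,(D-2)}\right)M_0 .
\end{equation}

Section~2 constructs the metric in an explicit part of the interaction
region by Cauchy's method of majorants, with bounds independent of $D$.
Section~3 shows that light leaving a surface larger than Penrose's expands at
first, and is then made to converge by the shear in that region.
Focusing by shear is the mechanism of Christodoulou's theorem~\cite{Chr}.
Yoshino and Rychkov used it within the flat regions for $b\neq0$.

\section{Comparison of the Incoming and Interacting Fields}

Take $b=0$, and put $d=D-2$, $\ep=1/d\le1/3$ and $k=1-\ep$.
Choose units in which Penrose's discs have radius $X=d$, and define
\[
r=X/d,\quad x=d\ln r,\quad y=e^{-x},\quad
\alpha=y\max(u,0),\quad\beta=y\max(v,0),\quad\tau=\alpha+\beta .
\]
The shocks lie on $u=0$ and $v=0$.
We write the metric as
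\[
ds^2=-\Omega^2du\,dv+Z^2(dX-V\,dv)^2+d^2R^2\,ds^2_{S^{d-1}} .
\]
Outside the interaction region $u,v>0$ it has $\Omega=1$, $V=0$
and~\cite{EG,YR}
\[
Z=Z_0=(1+k\alpha)(1+k\beta),\qquad R=R_0=r(1-\ep\alpha)(1-\ep\beta).
\]
We use these expressions as a reference for $u,v>0$ as well, and mark
reference quantities by a subscript 0.
Let
\[
\psi=d\ln R=\psi_0+\phi,\qquad A=\ln Z+k\psi=A_0+a,\qquad
\sigma=\ln\Omega+k\psi=\sigma_0+s .
\]

\medskip\noindent
\textbf{Proposition.}
\textit{The data on the shocks have an analytic vacuum development on the set
$u,v\ge0$, $u+v<T$, where $T=\frac12\min(e^x,e^{0.3})$.
For $x\le0.3$ it satisfies}
\begin{equation}\label{bounds}
\begin{gathered}
\phi\le0.0081,\qquad |a|\le0.0065,\qquad s-a\le0.4\,\alpha\beta,\qquad
|\partial_x(s-a)|\le0.51\,\tau^2,\\
|V/r|\le0.3\,y\tau^4,\qquad |\partial_x(V/r)|\le1.56\,y\tau^4 .
\end{gathered}
\end{equation}

The rest of this section proves the proposition.

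\medskip\noindent\textit{Field equations.}
Reduce on the sphere and use the three-metric
$\tilde g=-e^{2\sigma}du\,dv+e^{2A}(dX-V\,dv)^2$.
The vacuum equations become
\begin{equation}\label{einstein}
\Ric=k\,d\psi\otimes d\psi-k(2k-1)e^{-2\psi}\tilde g,\qquad
\tilde\Box\psi=(2k-1)e^{-2\psi}.
\end{equation}
Take the frame $\partial_u$, $\DD=\partial_v+V\partial_X$,
$\delta=\frac12e^{\sigma-A}\partial_X$.
Set $P=\psi_u$, $\bar P=\DD\psi$, $\theta=A_u$ and $\bar\theta=\DD A+V_X$.
Define $p,\bar p$ by $p+\bar p=2\delta\sigma$ and
$[\partial_u,\DD]=2(\bar p-p)\delta$.
The standard double-null formulae~\cite{BDIM} read
\begin{align*}
\Ric(\partial_u,\partial_u)&=-\theta_u-\theta^2+2\theta\sigma_u,\\
\Ric(\partial_u,\delta)&=-p_u+(\sigma_u-\theta)p+\theta\bar p,\\
\Ric(\delta,\delta)&=\DD\theta+\theta\bar\theta-2\delta p+(\bar p-p)p,\\
\Ric(\delta,\delta)+\Ric(\partial_u,\DD)&=-2\DD\sigma_u+2\bar p(2p-\bar p),\\
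\tfrac14e^{2\sigma}\tilde\Box\psi&=-\DD P-\tfrac12(\theta\bar P+\bar\theta P)
+\delta^2\psi+\tfrac12(3p-\bar p)\delta\psi .
\end{align*}
Put $\nabla=(2Z)^{-1}\partial_X$, $\gamma=1/(2R)$ and
\[
\mu=\nabla\psi-\gamma,\qquad f=p/\Omega-k\gamma,\qquad
\bar f=\bar p/\Omega-k\gamma,\qquad B=2ZV .
\]
Then $\DD=\partial_v+B\nabla$, $\nabla\gamma=-\ep\gamma(\gamma+\mu)$ and
$\nabla\ln\Omega=\frac12(f+\bar f)-k\mu$.
Substitution in (\ref{einstein}) gives
\begin{equation}\label{system}
\begin{aligned}
\DD P&=-\tfrac12(\theta\bar P+\bar\theta P)
+\Omega^2\big[\nabla\mu-\ep\gamma\mu-k\mu^2+2f(\gamma+\mu)\big],\\
\DD\theta&=-\theta\bar\theta
+\Omega^2\big[2\nabla f+2f(k\gamma-k\mu+f)+k\mu^2\big],\\
\DD\sigma_u&=-\tfrac k2P\bar P
+\Omega^2\big[2k\gamma f+\bar f(2f-\bar f)-k\gamma\mu-\tfrac k2\mu^2\big],\\
f_u&=(kP-\theta)f+\theta\bar f-kP\mu,\\
B_u&=2\Omega^2(\bar f-f)+(\theta-kP)B .
\end{aligned}
\end{equation}
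The first, second and fourth equations have mirror images, in which
$\partial_u$ and $\DD$ are exchanged and so are barred and unbarred
quantities.
We include these in the system.

On both shocks $\phi=a=s=0$.
On $u=0$ we have $\bar P=\bar P_0$, $\bar\theta=\bar\theta_0$ and $f=B=0$,
and on $v=0$ we have $\bar f=0$.
With $H_z=1/(1+kz)$, the reference values are
\[
P_0=-\frac{y}{1-\ep\alpha},\qquad
\theta_0=-\frac{k\alpha yH_\alpha}{1-\ep\alpha},\qquad
\theta_0-kP_0=kyH_\alpha ,
\]
and their mirror images.
The definitions also give
\begin{equation}\label{mu}
\begin{gathered}
\nabla=\tfrac12EH_\tau\partial_X,\qquad
E=\frac{e^{k\phi-a}}{1+k^2\alpha\beta H_\tau},\\
\mu=\nabla\phi+\gamma_0\eta,\qquad
\eta=e^{k\phi-a}(1-\alpha\beta H_\alpha H_\beta)-e^{-\ep\phi}.
\end{gathered}
\end{equation}

\medskip\noindent\textit{Majorants.}
Fix a base point $X_*=d\,r_*$ and put $\xi=(X-X_*)/r_*$.
Write $F\ll G$ if each Taylor coefficient of $F$ in $\xi$ is bounded in
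modulus by that of $G$.
Let $g=(1-\xi/2)^{-2}$, $\varrho=1+\ep\xi$, and
$H=1/(1+c\varrho^{-d})$ with $0\le c\le1/2$.
We claim that
\begin{equation}\label{H}
H\ll g^{1/2},\qquad H/\varrho\ll g^{1/2},\qquad \varrho^{-d}H\ll g .
\end{equation}
Let $\varrho_i$ be the roots of $\varrho^d=-c$.
Then $H/\varrho=\ep\sum_i(\varrho-\varrho_i)^{-1}$ and
$H=1+\ep\sum_i\varrho_i(\varrho-\varrho_i)^{-1}$.
For $j\ge1$ the coefficient of $\xi^j$ in either is at most
$\sum_ic_i^{j+1}$ in modulus, where $c_i=\ep/|1-\varrho_i|$.
Summing the real parts of $(1+\varrho_i)/(1-\varrho_i)$ gives
\[
\sum_ic_i^2=\frac{\ep(1-c)}{(1+c)(1-c^{2\ep})}\le\frac12 ,
\]
because $1-c^{2\ep}\ge2\ep(1-c)$.
Non-real roots come in pairs and a real root has $c_i\le\ep$, so every
$c_i\le1/2$.
Hence $\sum_ic_i^{j+1}\le2^{-j}$, which proves the first two claims.
The third follows by comparing the equation $h'=-(H/\varrho)h$ for
$h=\varrho^{-d}H$ with $g'=g^{1/2}g$.

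We solve (\ref{system}) by a series graded by the number of factors of $u$
and $v$, an integration counting as one factor.
The functions $H_z$ are kept as coefficients and are not expanded.
Give weight $w=1$ to $y$, $1/r$ and each derivative, and weight 0 to
$\phi,a,s,B$.
For a series $F=\sum F_{ij}$ of weight $w$, let $C_{ij}$ be the least
constant with $F_{ij}\ll C_{ij}u^iv^jg^{i+j+w}$ on the triangle
$u+v\le T$, with $T$ evaluated at $X_*$.
Define
\[
\|F\|=T^w\sum C_{ij}\max_{u+v\le T}u^iv^j .
\]
Call $n=i+j$ the degree.
Define $\|F\|_1$ and $\|F\|_2$ by inserting the factors $n+w$ and
$(n+w)(n+w+1)$ in the sum.
The norm is submultiplicative, and $\|\cdot\|_1$ obeys the Leibniz
inequality.
By (\ref{H}), with $\lambda=e^{0.3k}/4\le0.3375$,
\[
\|y\|,\|yH_z\|\le\tfrac12,\quad\|\tfrac1{2r}\|\le\lambda,\quad
\|\tfrac12H_\tau F_X\|\le\lambda\|F\|_1,\quad
\|\tfrac12H_\tau F_X\|_1\le\lambda\|F\|_2 .
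\]
Both $\alpha\beta H_\tau$ and $\alpha\beta H_\alpha H_\beta$ have norm at
most $1/16$.

Integrating a term of degree $n$ in $u$ or in $v$ multiplies its norm by at
most $1/(n+1)$.
Integrating in both multiplies it by at most $1/(n+2)^2$.
To see this, evaluate the old monomial where the new one is largest.

Let $\vartheta=(1-\ep/2)^{-1}$, which bounds $\|(1-\ep\alpha)^{-1}\|$.
From $\vartheta\le1.2$, $k\vartheta^2\le1$ and $\lambda\vartheta^2\le0.44$
we obtain
\begin{gather*}
\|P_0\|\le0.6,\quad\|P_0\|_1\le0.72,\quad\|kP_0\|,\|kP_0\|_1\le\tfrac12,\quad
\|\theta_0\|\le\tfrac14,\quad\|\theta_0\|_1\le\tfrac12,\\
\|\theta_0\bar\theta_0\|\le\tfrac1{64},\quad\|k\gamma_0\|\le\lambda,\quad
\|\gamma_0\|\le0.44,\quad\|\gamma_0\|_1\le(1.4)(0.44).
\end{gather*}
The explicit sources $S=-\frac12(\theta_0\bar P_0+\bar\theta_0P_0)$ and
$S'=-\frac k2P_0\bar P_0$ start at degrees 1 and 0.
Each has norm at most $1/8$, even if every monomial is counted as $T^n$.
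For $n\ge1$ the double integral of a monomial is at most
$(n+1)^nT^{n+2}/(n+2)^{n+2}\le\frac23T^{n+2}/(n+2)^2$.
The three norms of $\iint S$ are therefore at most $1/108$, $1/36$ and $1/9$.

\medskip\noindent\textit{Convergence.}
We prove by induction on the degree that the remaining sources obey the
following bounds.
\[
\begin{array}{c|c|c|c}
\text{source}&\text{stands for}&\text{norm}&\text{part of degree 2}\\ \hline
F_1&\phi_{uv}-S,\ \ \bar P_u-S&0.25&(3+\ep)\lambda^2/16<0.024\\
F_2&a_{uv},\ \ \bar\theta_u&0.14&1/64\\
F_3&s_{uv}-S'&0.16&1/32+\lambda^2/16\\
F_4&f_u,\ \ \bar f_v&0.065&\lambda/32\\
F_5&B_u&0.1&0
\end{array}
\]
None has terms below degree 2.
The last column is read from (\ref{system}), since the lowest term of $\mu$
is $-\alpha\beta H_\alpha H_\beta/(2r)$.
Each entry there is less than a quarter of the norm bound.

For $F_1,\dots,F_4$, a single integral therefore has norms $\|\cdot\|$ and
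$\|\cdot\|_1$ at most $0.271$ and $1.271$ times that bound.
For a double integral the three factors are $0.046$, $0.213$ and $1.213$.
For the single integral of $F_5$ they are $1/4$ and 1.
If the bounds hold through degree $n$, then through degree $n+1$
\begin{gather*}
\|\phi\|\le0.021,\quad\|\phi\|_1\le0.082,\quad\|\phi\|_2\le0.415,\quad
\|a\|\le0.0065,\quad\|a\|_1\le0.03,\\
\|s\|\le0.039,\quad\|s\|_1\le0.097,\quad\|\sigma_u\|_1\le0.96,\quad
\|P-P_0\|\le0.131,\quad\|P\|_1\le1.23,\\
\|\theta-\theta_0\|\le0.038,\quad\|\theta\|_1\le0.68,\quad
\|f\|\le0.0177,\quad\|f\|_1\le0.083,\\
\|B\|\le0.025,\quad\|B\|_1\le0.1,
\end{gather*}
and likewise for the barred quantities.
It follows that $\|\Omega^2\|\le1.13$, $\|\gamma\|\le0.444$ and
$\|k\gamma\|\le0.34$.
From (\ref{mu}),
\begin{align*}
\lambda\|E\|&\le\tfrac{16}{15}\lambda e^{0.0275}\le0.371,\\
\lambda\|E\|_1&\le0.371\,(0.112+\tfrac2{15})\le(0.371)(0.246),\\
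\|\eta\|&\le\tfrac{17}{16}e^{0.0275}-1\le0.093,\\
\|\eta\|_1&\le e^{0.0275}\big(\tfrac{17}{16}(0.112)+\tfrac18\big)\le0.251,\\
\|\mu\|&\le(0.371)(0.082)+(0.44)(0.093)\le0.072,\\
\|\mu\|_1&\le0.371\,[0.415+(0.246)(0.082)]+0.44\,[0.251+(1.4)(0.093)]\le0.33 .
\end{align*}
Also $\|B\nabla F\|\le0.0093\|F\|_1$.
Inserting these in (\ref{system}) term by term gives
\begin{align*}
\|F_1\|&\le(0.288)(0.131)+(0.038)(0.6)+(0.0093)(1.23)\\
&\quad+1.13\big[(0.371)(0.33)+(0.148)(0.072)+0.072^2+2(0.0177)(0.516)\big]<0.249,\\
\|F_2\|&\le\tfrac1{64}+(0.538)(0.038)+(0.0093)(0.68)\\
&\quad+1.13\big[2(0.371)(0.083)+2(0.0177)(0.43)+0.072^2\big]<0.136,\\
\|F_3\|&\le(0.566)(0.131)+(0.0093)(0.96)\\
&\quad+1.13\big[2(0.34)(0.0177)+3(0.0177)^2+(0.34)(0.072)+\tfrac12(0.072)^2\big]<0.129,\\
\|F_4\|&\le(0.669+0.288)(0.0177)+(0.631)(0.072)+(0.0093)(0.083)<0.064,\\
\|F_5\|&\le4(1.13)(0.0177)+(0.669)(0.025)<0.097 .
\end{align*}
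This closes the induction.

The terms of the series do not depend on $X_*$.
The last five inequalities are strict.
Also (\ref{H}) holds, up to a factor arbitrarily close to 1, for complex $c$
near $[0,1/2]$, because the poles of $H$ stay outside $|\xi|\le2$.
The series thus converges in a complex neighbourhood of each point with
$u+v<T$, and its sum is analytic.

A smooth vacuum solution with these characteristic data exists near $u=v=0$
and is unique~\cite{Rendall}.
It obeys (\ref{system}), which fixes its Taylor series there.
The $D$-dimensional Ricci tensor of our analytic metric therefore vanishes to
infinite order at $u=v=0$, and hence everywhere.

On a causal curve the bounds above give $|dx|<d(u+v)/(2T)$, and
$|d\ln T/dx|\le1$.
Past-directed causal curves thus stay in the set $u+v<T$, away from the axis,
until they reach a shock.
So this set is a development of the data.

\medskip\noindent\textit{Pointwise bounds.}
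For $x\le0.3$ we have $1/T=2y$.
A term of degree $n$ and weight $w$ is then at most $(2\tau)^n(2y)^w$ times
its norm.
The same holds for its $x$ derivative with $\|\cdot\|_1$.
This gives the bounds on $a$ and $\partial_x(s-a)$.
It also gives those on $V/r=BEH_\tau/(2r)$, since $B$ starts at degree 4.
Since $S'\le0$,
\[
s-a\le\frac{0.14+0.16}{T^4}\int_0^u\!\!\int_0^v(u'+v')^2\,dv'du'
\le\frac{0.1\,uv}{T^2}=0.4\,\alpha\beta .
\]

On $u=0$ the system gives $\theta_v=-\theta\bar\theta$, so $\theta=0$ there.
The equation $(e^{-2\sigma}\theta)_u=-e^{-2\sigma}(\theta^2+kP^2)$ then gives
$\theta\le0$, and similarly $\bar\theta\le0$.
Also $P,\bar P\le-y+0.262y<0$.
The term $-\frac12(\theta\bar P+\bar\theta P)$ in $\phi_{uv}$ is therefore
not positive.
The other terms have norm less than $0.189$, of which at most $0.024$ has
degree 2.
Hence $\phi\le0.024/16+0.165/25=0.0081$, and the proposition is proved.

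\section{Comparison of Trapped Surfaces}

Penrose's discs emit parallel light rays.
We use larger discs whose rays diverge slightly near the rim.
Define
\[
w=\frac{\alpha}{1-\ep\alpha},\quad\bar w=\frac{\beta}{1-\ep\beta},\quad
W=w+\bar w,\quad\chi=-d\ln[(1-\ep\alpha)(1-\ep\beta)] .
\]
Then $\psi_0=x-\chi$ and $\tau\le\chi\le W$, and $W\le0.6$ when
$\chi\le1/2$.
For $0\le\chi\le0.44$ let
\[
j(\chi)=0.136\,e^{-0.4\chi}(0.44-\chi),\qquad
\Gamma(\chi)=k\int_\chi^{0.44}e^{\chi'-\chi}j(\chi')\,d\chi' ,
\]
and set both to zero for larger $\chi$.
The function $\Gamma$ is $C^1$ and non-increasing, with
$\Gamma-\Gamma'=kj$.
Its initial value is $\Gamma(0)=0.136\,k\,(e^{0.264}-1.264)/0.36$, so
\begin{equation}\label{G0}
k/70<\Gamma(0)<0.015 .
\end{equation}

\medskip\noindent\textit{The surface.}
In the region $u>0>v$, Minkowski coordinates are $u$,
$\hat X=X-ue^{-kx}$ and $\hat v=v+\Phi(X)+ue^{-2kx}$, where
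$\Phi'=-2e^{-kx}$.
Define $x_c$ by $e^{kx_c}=1+k/70$.
Let $\mathcal C$ be the curve on $v=0$ that starts at $u=0$, $x=x_c$ and
obeys $du/dX=2Z_0e^{kx}/(1+\Gamma)$.
Along it
\begin{equation}\label{curve}
\frac{2}{1+\Gamma}\ \le\ \frac{d\chi}{dx}=\frac{2(1+w)}{1+\Gamma}-w\ \le\ 2+w ,
\end{equation}
and it continues to the axis $\hat X=0$.

The null rays through $\mathcal C$ with $d\hat X/du=\Gamma e^{-kx}$ are
orthogonal to it.
They generate a null hypersurface, with area element $\mathcal A$.
At $\mathcal C$ they have $dx/du=(1+\Gamma)y/Z_0$ and
\[
\frac{d\ln\mathcal A}{du}
=y\left[\frac{k\Gamma-\Gamma_x}{Z_0}+\frac{k\Gamma}{1-\ep\alpha}\right],
\]
where $\Gamma_x$ is the derivative along $\mathcal C$.
The two terms are the radial and angular expansions.
Consider a ray that crosses $\mathcal C$ at $\chi=\chi_0\le0.44$.
Using (\ref{curve}) and $w\le1.09\chi_0$, we find
\begin{equation}\label{entry}
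\frac{d\ln\mathcal A}{dx}\le k(2+w)j
\le0.272\,k\,e^{0.145\chi_0}(0.44-\chi_0).
\end{equation}

Trace the rays back to $u=0$.
Their radius there has derivative $-Z_0+\alpha(k\Gamma-\Gamma_x)$ with
respect to $X$ on $\mathcal C$.
This is negative because $k\Gamma-\Gamma_x<k$.
The rays are thus the normals of a $C^2$ graph $\hat v=h(\hat X)$ over the
disc $x\le x_c$, with $h'=2\Gamma e^{-kx}\ge0$.
In the original coordinates the graph is $u=0$, $v=h-\Phi\le0$.
Let $\Sigma$ be its union with its mirror image on $v=0$.
By (\ref{G0}), the slope of each half at the rim is
\begin{equation}\label{rim}
2\,(1+\Gamma(0))\,e^{-kx_c}>2 .
\end{equation}

\medskip\noindent\textit{Rays in the interaction region.}
Follow a ray from $\chi_0\le0.44$ to $\chi=1/2$.
Put $\kappa=\Omega/(2rZ)$ and
\[
d\zeta=dx-\frac Vr\,dv=2\kappa\sqrt{du\,dv},\qquad
dI=|P_0|\,du+|\bar P_0|\,dv=d\chi+W\,dx ,
\]
with $\zeta=0$ at entry.
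Suppose for the moment that $x\le\bar x=0.018+0.534\chi$, so that $x<0.3$.
By (\ref{bounds}) and $w\bar w/(1+W)\ge\alpha\beta/1.6$,
\[
Z/\Omega=e^{-\ep\chi}(1+w)(1+\bar w)\,e^{a-s}\ge e^{-\ep\chi}(1+W).
\]
Now $P_0\bar P_0=y^2e^{\ep\chi}$ and $kx+\ep\chi/2\le\bar x$.
The inequality of arithmetic and geometric means therefore gives
\begin{equation}\label{amgm}
dI\ge2e^{-\bar x}(1+W)\,d\zeta .
\end{equation}
With $y\,dv\le dI$ this yields $W\,dx\le0.2645\,dI$, so
$dI\le1.36\,d\chi$ and $\int y\tau^4dv\le0.0085$.
Hence
\begin{equation}\label{shift}
\int|V/r|\,dv\le0.0026,\qquad\int|\partial_x(V/r)|\,dv\le0.0133 .
\end{equation}
Since $W\ge\chi$ and $2e^{-\bar x}>1$, inequality (\ref{amgm}) also gives
\[
d\zeta\le m(\chi)\big(d\chi+0.6\,|V/r|\,dv\big),\qquad
m(\chi)=\frac1{2e^{-\bar x}(1+\chi)-\chi}.
\]

The denominator of $m$ is concave and decreasing, so $m$ is convex and
increasing.
Its values at $0$, $1/4$ and $1/2$ are below $0.5091$, $0.5268$ and $0.5695$.
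By the trapezoidal rule its mean over $[0,1/2]$ is below $0.534$.
By convexity its mean over $[\chi_0,1/2]$ is below
$\bar m=0.534+0.072\chi_0$.
On $\mathcal C$ we have $dx/d\chi<0.508<m$ by (\ref{curve}).
Therefore
\[
x\le\tfrac1{70}+0.534\chi+0.0009+0.0026<\bar x .
\]
By continuity the supposition holds throughout.
The ray stays in a compact part of the set covered by the proposition until
it reaches $\chi=1/2$.

Put $\ell=0.502-\chi_0$.
The total change of $\zeta$ is at most $\bar m\ell$.
Since $\psi=x-\chi+\phi$ and $\phi=0$ at entry,
\[
-\Delta\psi\ge(0.5-\chi_0)-\bar m\ell-0.0026-0.0081=(1-\bar m)\ell-0.0127>0 .
\]
As $1-\bar m\ge0.434$, it follows that
\begin{equation}\label{drop}
(\Delta\psi)^2\ge(1-\bar m)^2\,\ell\,(0.443-\chi_0).
\end{equation}

We next bound the affine length of the ray in $\tilde g$.
Let a dot denote the affine derivative.
Then $\dot\zeta=p_x/(re^A)^2$, where the radial momentum obeys Hamilton's
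equation
\[
d\ln p_x=-\partial_x\ln\kappa\;d\zeta-\partial_x(V/r)\,dv .
\]
Here
$\partial_x\ln\kappa=-\ep+k\alpha H_\alpha+k\beta H_\beta+\partial_x(s-a)\le0.53$.
Also $re^A=e^{x+a}L(\alpha)L(\beta)$, where
$L(\alpha)=(1+k\alpha)(1-\ep\alpha)^{d-1}$ satisfies
$0\le-\alpha L'/L\le\alpha^2$.
Because $u$ increases, $\alpha$ is at least $e^{-\Delta x}$ times its entry
value.
So $\ln(re^A)$ grows by at most $(1+\chi_0^2)(\zeta+0.0026)+0.0065$.
With (\ref{shift}) we obtain
\[
\ln(\dot\zeta_{\rm entry}/\dot\zeta)\le(2.53+2\chi_0^2)\,\zeta+0.033 .
\]
Normalize $\dot\zeta_{\rm entry}=1$ and put $z=(2.53+2\chi_0^2)\bar m\ell$.
Multiplying out shows that $z\le0.68-1.2\chi_0$.
Since $(e^z-1)/z\le e^{z/2+z^2/24}$, the affine length satisfies
\begin{equation}\label{length}
\Lambda\le e^{0.033}\,\bar m\ell\,\frac{e^z-1}{z}
\le\bar m\ell\;e^{0.393-0.634\chi_0}.
\end{equation}

The area element $\mathcal A$ is the transverse length element of
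$\tilde g$.
The expansion $\Theta=\dot{\mathcal A}/\mathcal A$ is continuous across the
vacuum shock, and by (\ref{einstein}) it obeys
$\dot\Theta=-\Theta^2-k\dot\psi^2$.
Use the Cauchy--Schwarz inequality, (\ref{drop}), (\ref{length}) and
$(1-\bar m)^2/\bar m\ge0.4066\,e^{-0.467\chi_0}$.
They show that $\Theta$ falls by at least
\[
\frac{k(\Delta\psi)^2}{\Lambda}\ge0.274\,k\,e^{0.167\chi_0}(0.443-\chi_0).
\]
This exceeds the entry value (\ref{entry}).
Every ray with $\chi_0\le0.44$ therefore acquires negative expansion.

\medskip\noindent\textit{The event horizon.}
The remaining rays leave the flat part of the graph with zero expansion.
Subtract from $h$ a small positive multiple of $\hat X^2$, with a constant
chosen to keep the rim fixed.
These rays then converge at once.
The strict inequalities for the other rays, and (\ref{rim}), survive by
compactness.
Every outgoing null normal of $\Sigma$ now has negative expansion somewhere.

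Let $K$ be the region enclosed by $\Sigma$ on the slice formed by the two
incoming shocks.
We apply Hawking's argument~\cite[Prop.~9.2.8]{HE}.
If $K$ were visible from null infinity, the boundary of its causal future
would have a future-complete generator leaving $\Sigma$ orthogonally.
It cannot leave a smooth point, since negative expansion produces a focal
point.
Nor can it leave the rim.
An outgoing ray from the rim with $dv/du=\nu^2$ avoids the chronological
future of $K$ only if $2\nu$ and $2/\nu$ are at least the slopes of the two
halves.
The product of those slopes exceeds 4 by (\ref{rim}).

Thus $K$ lies inside the black hole.
The area of the event horizon on this slice is twice the flat volume it
encloses on the collision plane~\cite{EG,YR}.
It is at least $e^{x_c}$ times the area of Penrose's discs.
Irreducible mass scales as the $k$th power of area, so the area theorem gives
$M\ge e^{kx_c}M_0$.
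This is (\ref{main}) for $b=0$.

For small $b$, keep the rim fixed.
Add to $h$ on each shock a smooth extension of the $O(b)$ change in the
boundary values of $\Phi$.
The proof used only a compact part of the interaction region, determined by
data away from the beams.
Those data change smoothly with $b$, and the solution of the characteristic
problem depends continuously on them~\cite{Rendall}.
Negative expansion along the normals and a product of slopes above 4 are open
conditions.
The same argument therefore applies for all $b$ below some $b_D>0$, which
proves the theorem.

\section{Discussion and Recommendations}

Table~\ref{table} compares the mass fractions at zero impact parameter.

\begin{table}[htb]
\begin{center}
\caption{\label{table}Lower bounds on $M/\sqrt{\hat s}$ at $b=0$.}
\bigskip
\begin{tabular}{|c|c|c|}\hline
$D$ & both CATFISH models & Eq.~(\ref{main})\\ \hline
5 & 0.6653 & 0.6716\\
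6 & 0.6389 & 0.6457\\
7 & 0.6206 & 0.6276\\
8 & 0.6070 & 0.6141\\
9 & 0.5964 & 0.6037\\
10 & 0.5880 & 0.5953\\
11 & 0.5811 & 0.5884\\
$\infty$ & 0.5000 & 0.5071\\ \hline
\end{tabular}
\end{center}
\end{table}

A generator that assigns the trapped-surface mass to each event produces no
black holes heavier than $M_0$.
The theorem shows that the classical parton cross section for masses
satisfying (\ref{main}) is positive.
I recommend that the endpoint $M_0$ not be treated as a physical limit on the
reach of a collider.

As $D\to\infty$, the disc bound and the first-order estimate of
Ref.~\cite{CHS} both tend to an energy loss of one half.
This agreement might suggest that the discs become exact in that limit.
They do not, since the head-on loss is below $0.493$ for every $D\ge5$.

The gain is small, between $1.0\%$ and $1.3\%$ for $6\le D\le11$, and the
constant $1/70$ is not sharp.
I have no explicit value for $b_D$, so the whole Yoshino--Rychkov curve should
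not be rescaled by this factor.
A new curve would need the estimates of Section~2 without axial symmetry.
The decay stages of the generators are unaffected.

\end{document}
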